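\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
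\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfm}{\mathbf{m}}

\title[Minimal model programs for moduli of sheaves]
{All minimal model programs for moduli spaces of sheaves on iterated blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Koseki proved that Nakajima--Yoshioka's wall crossing is a minimal model program for framed sheaves with $c_1=0$ on the plane blown up at one point. We allow any iterated blow-up and any first Chern class, and we classify all minimal model programs: each one is a sequence of wall crossings. The classification extends to stable sheaves on blow-ups of an arbitrary projective surface, for large $c_2$ in general and without this restriction in the usual unobstructed cases. For example, every minimal model program for the Hilbert scheme of points on a non-ruled surface passes only through smooth moduli spaces. We also find all small modifications when the anticanonical class of the blow-up is relatively nef, and show that singular ones occur otherwise.
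\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Main result}
Nakajima--Yoshioka \cite{ny11a,ny11b} joined the moduli spaces of framed torsion free sheaves on $\bP^2$ and on its one point blow-up by a chain
\begin{equation}\label{eq:ny}
M^0(v)\dashleftarrow M^1(v)\dashleftarrow M^2(v)\dashleftarrow\cdots
\end{equation}
of moduli spaces of $m$-stable sheaves. Koseki \cite{kos21} showed that this chain is a minimal model program (MMP) when $c_1(v)=0$. He also treated the one point blow-up of a polarized surface $(S,H)$, provided that $K_S\cdot H<0$, rank and degree are coprime, and $v$ is pulled back from $S$. Here we consider any birational morphism of smooth surfaces and any first Chern class, and we determine \emph{all} MMPs.

Let $f\colon X\to\bP^2$ be the successive blow-up of points $p_1,\dots,p_N$, possibly infinitely near, away from the line $l_\infty$. Let $e_i$ be the total transform of the $i$-th exceptional curve. We write $j\succ i$ if $j\ne i$ and $p_j$ is infinitely near to $p_i$. Let $M_X(v)$ be the moduli space of framed torsion free sheaves with Chern character $v$ and rank $r$. After a twist by a line bundle we have
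\[
c_1(v)=\sum k_ie_i,\quad 0\le k_i<r,\qquad\text{and we put}\quad n:=-\ch_2(v)-\tfrac12\sum k_i .
\]
The space $M_X(v)$ is empty for $n<0$, and is a tower of Grassmann bundles for $n=0$ (Remark \ref{rmk:zero}). So we assume $n\ge1$. Put
\[
n_i:=n\ \text{ if }k_i=0,\qquad n_i:=n+1\ \text{ if }k_i>0 .
\]
A \emph{state} is a vector $\bfm=(m_i)\in\bZ^N$ with $0\le m_i\le n_i$, such that $m_i<n_i$ implies $m_j=0$ for all $j\succ i$. Let $X_\bfm$ be the blow-up of those $p_i$ with $m_i>0$. Let $M(\bfm)$ be the moduli space of framed sheaves on $X_\bfm$, of the class pushed forward from $v$, which are $m_j$-stable along each exceptional $(-1)$-curve $C_j$ and torsion free elsewhere. The largest state gives $M_X(v)$. The zero state gives the hyper-K\"ahler manifold $M_{\bP^2}(r,0,-n)$.

\begin{thm}[Theorem \ref{thm:mmp}]\label{thm:A}
The spaces $M(\bfm)$ are smooth varieties, projective over $U=\Spec H^0(\mcO_{M_X(v)})$. The $K$-negative extremal rays of $M(\bfm)$ over $U$ are in bijection with the exceptional $(-1)$-curves $C_j\subset X_\bfm$. If $\bfm'$ is obtained by lowering $m_j$ by one, then the ray of $C_j$ gives
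\begin{enumerate}
\item a flip $M(\bfm)\dashrightarrow M(\bfm')$, if $m_j\ge2$;
\item a divisorial contraction $M(\bfm)\to M(\bfm')$, if $m_j=1$ and $k_j=0$;
\item a Mori fiber space $M(\bfm)\to M(\bfm')$ with general fiber $\Gr(k_j,r)$, if $m_j=1$ and $k_j>0$.
\end{enumerate}
If some $k_i$ is positive, every MMP for $M_X(v)$ over $U$ ends with a Mori fiber space. Otherwise every MMP consists of $N(n-1)$ flips and $N$ divisorial contractions and ends with $M(\mathbf 0)$, and the number of MMPs is
\begin{equation}\label{eq:count}
(nN)!\Big/\prod_{i=1}^N\prod_{a=0}^{n-1}(n\nu_i-a),\qquad \nu_i:=1+\#\{j: j\succ i\}.
\end{equation}
\end{thm}

In particular, (\ref{eq:ny}) is the only MMP in the setting of \cite[Theorem 1.1]{kos21}.

Next let $f\colon X\to S$ be any birational morphism of smooth projective surfaces, and let $H$ be ample on $S$. In place of the framing, we require $(f_*E)^{\vee\vee}$ to be $\mu_H$-stable with a fixed first Chern class $c$. The base $U$ is now an Uhlenbeck space, and $n$ is measured from the smallest $c_2$ of a stable bundle (see Section \ref{subsec:base}). We assume one of the following:
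\begin{enumerate}
\item[(P1)] $\gcd(r,c\cdot H)=1$, and either $r=1$, or $K_S\cdot H<0$, or $\omega_S\cong\mcO_S$;
\item[(P2)] $S,H,c$ and $r\ge2$ are arbitrary, and $n$ is large in terms of these and $N$.
\end{enumerate}

\begin{thm}[Theorems \ref{thm:mmp} and \ref{thm:abs}]\label{thm:B}
Theorem \ref{thm:A} holds in case (P1). It holds in case (P2) with ``smooth'' replaced by ``locally factorial and locally complete intersection''. If moreover $\gcd(r,c\cdot H)=1$ and the moduli space $M(\mathbf 0)$ on $S$ has nef canonical class, then these are all the MMPs of the projective variety $M_X(v)$ over $\Spec\bC$.
\end{thm}

The nefness holds if $K_S\equiv aH$ with $a\ge0$, and if $r=1$ and $K_S$ is nef.

\begin{cor}\label{cor:hilb}
Let $X$ be a smooth projective surface of non-negative Kodaira dimension, with minimal model $S$. Every MMP for $\Hilb^n(X)$ consists of smooth varieties and ends with $\Hilb^n(S)$. The number of MMPs is (\ref{eq:count}).
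\end{cor}

One may ask whether flips for other divisors also lead to smooth moduli spaces. In the framed case the answer is as follows.

\begin{thm}[Theorem \ref{thm:mov}, Proposition \ref{prop:sing}]\label{thm:C}
If $-K_X$ is $f$-nef, then $M_X(v)$ has finitely many small $\bQ$-factorial modifications over $U$, and each is a smooth moduli space of flags of framed sheaves on $\bP^2$. If $-K_X$ is not $f$-nef, then $M_X(1,0,-2)$ has a singular small $\bQ$-factorial modification.
\end{thm}

Theorem \ref{thm:mov} also computes the movable cone in the first case. We do not compute it in the second.

\subsection{Strategy of the proof}
Tilting bundles identify our moduli spaces with spaces of flags of torsion free sheaves. A wall crossing forgets one member of the flag and inserts another, so its exceptional loci can be measured by a dimension count. To list all extremal rays we compute the whole relative nef cone of $M(\bfm)$. The main input is a vanishing lemma in the spirit of Reider's method (Lemma \ref{lem:van}). To exclude rays which are not contracted over $U$, we compare nef thresholds on the two sides of each wall, and at the last wall we move the center of the blow-up to a general point.

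\subsection{Relation to existing works}
For a one point blow-up, the description by pairs of sheaves and the stratification by Grassmann bundles are due to Nakajima--Yoshioka \cite{ny11b}, for any $c_1$. Yoshioka \cite{yos} related these spaces to Bridgeland stability. Cavey--Gorsky--Oblomkov--Turner \cite{cgot} recently determined all birational models of the Hilbert scheme of $\bC^2$ blown up at one point, together with their section rings. Their chamber decomposition is the case $r=N=1$ of Theorem \ref{thm:mov}.

Our longer flags resemble the parabolic flag Hilbert schemes of Carlsson--Gorsky--Mellit \cite{cgm}, and our walls of type II are modelled on Markman's stratified flops \cite{mar01}. Yamada \cite{yam} studied flips of singular rank two moduli spaces with large $c_2$ under a change of polarization. The derived categories in (\ref{eq:ny}) are described in \cite{kosb}, using \cite{tod}.

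\subsection{Organization of the paper}
Section \ref{sec:prel} fixes the setting and recalls known results. Section \ref{sec:flag} constructs the moduli spaces and analyzes the walls. The main theorems are proved in Section \ref{sec:bir}. Section \ref{sec:ex} contains examples, including the singular modification.

\begin{NaC}
The ground field is $\bC$. Line bundles on moduli spaces are written additively, and $\equiv$ is numerical equivalence. The skyscraper sheaf at a point $z$ is $\bC_z$.
\end{NaC}

\section{Preliminaries}\label{sec:prel}
\subsection{Terminology from birational geometry}
Let $M$ be normal, $\bQ$-factorial and projective over $U$. A step of an MMP over $U$ contracts a $K_M$-negative extremal ray of $\overline{NE}(M/U)$, and flips it if the contraction is small. The program stops at a Mori fiber space, or when $K$ is nef over $U$; see \cite{km98}. We construct all steps directly, so no assumption on discrepancies is needed. A \emph{small modification} of $M$ is a normal $\bQ$-factorial variety, projective over $U$ and isomorphic to $M$ over $U$ in codimension one.

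\begin{lem}\label{lem:neg}
Let $M'$ be a small modification of $M$ over a base $V$. If a divisor on $M$ is numerically trivial over $V$, then it and its strict transform have the same pull-back to a common resolution. In particular $N^1(M/V)=N^1(M'/V)$.
\end{lem}
\begin{proof}
The difference of the pull-backs is exceptional and numerically trivial over $M'$. It vanishes by the negativity lemma \cite[Lemma 3.39]{km98}.
\end{proof}

\begin{lem}\label{lem:gr}
Let $\mcW$ be a bundle of rank $q$ on a smooth projective curve. On the Grassmann bundle of rank $d$ quotients, let $\mcQ$ be the universal quotient and $\Phi$ the fiber class. If $a\Phi+t\det\mcQ$ is nef and $t>0$, then $a+t\frac dq\deg\mcW\ge0$.
\end{lem}
\begin{proof}
After a finite cover and a twist, $\mcW$ has degree zero and so is topologically trivial. The top self-intersection is then a positive multiple of $a$.
\end{proof}

\subsection{Infinitely near points}
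We fix $f\colon X\to S$. The letters $Y,Z$ denote smooth surfaces through which $f$ factors birationally, and their maps to $S$ are also called $f$. On $Y$, indices run over the points blown up in $Y\to S$. The irreducible exceptional curves are
\[
C_i=e_i-\sum_{j\to i}e_j,
\]
where $j\to i$ means that $p_j$ lies on the strict transform of the $i$-th exceptional curve. Both $(e_i)$ and $(C_i)$ are bases of the unimodular lattice $\Lambda_Y$ of exceptional divisors, and $K_Y=f^*K_S+\sum e_i$. By a $(-1)$-curve we always mean an exceptional one. These are the $C_j=e_j$ with $j$ maximal for $\succ$, and they are disjoint. We put $e_I=\sum_{i\in I}e_i$.

\subsection{Moduli spaces on the base surface}\label{subsec:base}
We call the framed case (F), and treat it together with (P1) and (P2). A sheaf $E$ of rank $r$ on $Y$ is \emph{admissible} if it is torsion free outside $\Exc(f)$ and
\begin{itemize}
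\item in case (F), it is locally free near $l_\infty$ and is given a trivialization on $l_\infty$;
\item otherwise, $(f_*E)^{\vee\vee}$ is $\mu_H$-stable with first Chern class $c\in NS(S)$.
\end{itemize}
Put $G(E)=(f_*E)^{\vee\vee}$. Outside case (F), we call $E$ \emph{obstructed} if there is a non-zero traceless map $G(E)\to G(E)\otimes\omega_S$. This can only happen in case (P2).

Let $\chi_0$ be the largest Euler characteristic of an admissible bundle on $S$. It equals $r$ in case (F), and is finite by Bogomolov's inequality otherwise. If $E$ is admissible and $f_*E$ is torsion free, then $\chi(f_*E)\le\chi_0$, that is,
\begin{equation}\label{eq:bog}
0\le\operatorname{length}R^1f_*E\le\chi_0-\chi(E).
\end{equation}
A class $v$ is \emph{normalized} if $c_1(v)=f^*c+\sum k_ie_i$ with $0\le k_i<r$. We then put $n=\chi_0-\chi(v)$, which agrees with the introduction in case (F). The derived push-forward of $v$ to any $Y$ is normalized with the same $n$, and is again called $v$. The expected dimension of moduli is
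\[
\delta(v)=c_1(v)^2-2r\ch_2(v)+\delta_0,
\]
where $\delta_0=0$ in case (F) and $\delta_0=h^1(\mcO_S)-(r^2-1)\chi(\mcO_S)$ otherwise.

We write $M_Y(v)$ for the moduli space of admissible torsion free sheaves. In case (P2) it need not be projective, and a universal sheaf may exist only \'etale locally. Our constructions are unchanged when that sheaf is twisted by a line bundle from the base, so they descend.

\begin{prop}\label{prop:known}
Let $w$ be a class on $S$.
\begin{enumerate}
\item There is a projective morphism $M_S(w)\to U(w)$ whose fibers are the sets of $F$ with given $F^{\vee\vee}$ and given cycle of $F^{\vee\vee}/F$. The target is affine in case (F), and projective if $\gcd(r,c\cdot H)=1$.
\item The scheme of length $a$ quotients of a rank $r$ bundle on a surface has dimension $(r+1)a$. Its punctual part has $b_1=0$ and $b_2\le1$.
\item $M_S(w)$ is irreducible or empty, provided in case (P2) that $\delta(w)\gg0$.
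\item There are constants $\varepsilon>0$ and $b$, independent of $w$, such that the obstructed locus is empty or has dimension at most $(1-\varepsilon)\delta(w)+b$.
\end{enumerate}
\end{prop}
\begin{proof}
For case (F) and the Betti numbers in (2), see \cite[Section 3]{ny04}. The dimension in (2) is in \cite{el99}. For fixed determinant, (1) is the restriction of the Uhlenbeck morphism \cite[Section 8.2]{hl10} to the $\mu$-stable locus. In general one takes the product with $\Pic^0(S)$ and divides by the $r$-torsion points.

In case (P1), (3) is classical for $r=1$, and is \cite[Theorem 4.1]{kls06} for $\omega_S\cong\mcO_S$. For $K_S\cdot H<0$, the diagonal of the smooth projective scheme $M_S(w)$ is a Chern class of the relative Ext complex \cite{bea95}. Its restriction to $\{F\}\times M_S(w)$ depends only on $w$, so all points are homologous.

In case (P2), O'Grady \cite{og96} (see also \cite[Sections 9.3, 9.4]{hl10}) proves (3), and proves (4) for locally free sheaves. The sheaves of colength $a$ in a given bundle add $(r+1)a\le\frac34\cdot2ra$ to the dimension and $2ra$ to $\delta$. So (4) holds in general.
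\end{proof}

Each moduli space below is projective over some $U(w)$. A complete curve is contracted exactly when $G(E)$ is constant along it and the singular points of $E$ outside $\Exc(f)$ stay in a finite set. We call such curves \emph{vertical}. For a normal moduli space, we denote by $U$ the Stein factorization of the map to $U(w)$. It is determined by the vertical curves.

\section{Sheaves on iterated blow-ups}\label{sec:flag}
Let $g\colon Y\to Z$ be a non-trivial morphism over $S$ with $-K_Y$ $g$-nef. The results of this section are proved together by induction on $\rho(Y/S)$. Thus we may assume that the spaces $M_Z(w)$ exist, are projective over moduli spaces on $S$, and satisfy Lemma \ref{lem:dim}. Proposition \ref{prop:small} (2) then gives the same for $Y$.

\subsection{Flag description and wall crossing}
Each $g$-exceptional curve is blown up at most once. So at a center $o\in Z$ there are parameters $x,y$ such that $g$ is obtained by blowing up, $\ell$ times, the point above $o$ on the strict transform $Y_0$ of $\{y=0\}$. We number these points $1,\dots,\ell$, so that $e_i=C_i+\dots+C_\ell$, and put $e=\sum_{i=1}^\ell e_i$. All constructions are local on $Z$. We write them for one center; for several centers one performs them independently at each.

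The \emph{walls} $D\cdot e_i=m$ (type I) and $D\cdot(e_i-e_j)=m$ with $i<j$ (type II), for $m\in\bZ$, cut $\bigoplus_{i=1}^\ell\mathbb Re_i$ into simplices, called \emph{alcoves}. The vertices of an alcove are integral divisors
\[
L_a=L_0-e_{\sigma(1)}-\dots-e_{\sigma(a)},\qquad 0\le a\le\ell,
\]
for a permutation $\sigma$. For several centers, alcoves are products of simplices.

\begin{defin}
An admissible sheaf $E$ on $Y$ is \emph{$\fa$-stable} for an alcove $\fa$ if $R^1g_*E(L)=0$ and $g_*E(L)$ is torsion free for each vertex $L$ of $\fa$.
\end{defin}

Let $\fa^\pm$ be adjacent alcoves, where the linear function defining the wall is larger on $\fa^+$. Let $L_a$ be the vertices of $\fa^+$, and $L^\pm$ the vertex of $\fa^\pm$ off the wall. Near $g^{-1}(o)$ there is a Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\mcO(L^-)\to\mcO(L')\oplus\mcO(L'')\to\mcO(L^+)\to0
\end{equation}
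with the following terms:
\[
\begin{array}{c|c|cccc|c}
\text{type}&&L^-&L'&L''&L^+&\text{maps}\\\hline
\text{I}&\sigma(\ell)=i&L_0+e_i&L_0&L_{\ell-1}&L_\ell&(x,y),\ (y,-x)\\
\text{II}&\sigma(a)=i,\ \sigma(a+1)=j&L_{a-1}-e_j&L_{a-1}&L_{a+1}&L_a&(1,x),\ (x,-1)
\end{array}
\]
Indeed, the section $x$ of $\mcO(-e_i)$ vanishes on $C_1,\dots,C_{i-1}$ and on the strict transform of $\{x=0\}$. This locus misses the zero locus $Y_0$ of the section $y$ of $\mcO(-e)$. It also misses the zero locus of the section $1$ of $\mcO(e_j)$ for $j>i$.

\begin{prop}\label{prop:flag}
Putting $F_a=g_*E(L_a)$ identifies flat families of $\fa$-stable sheaves with flat families of flags of admissible torsion free sheaves on $Z$,
\begin{equation}\label{eq:flag}
F_0\supset F_1\supset\dots\supset F_\ell,\qquad xF_{a-1}\subset F_a,\quad yF_0\subset F_\ell,
\end{equation}
whose members agree outside $o$. Hence the moduli space $M^\fa(v)$ of $\fa$-stable sheaves exists and is projective over $M_Z(\ch F_0)$. The lengths $d_a$ of $F_{a-1}/F_a$ satisfy
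\begin{equation}\label{eq:num}
d_a=c_1(E(L_a))\cdot e_{\sigma(a)},\qquad \delta(v)=\delta(\ch F_0)+\sum_a d_a(r-d_a).
\end{equation}
\end{prop}
\begin{proof}
The valuation of $C_i$ is monomial, with weights $1,i$ on $x,y$. Hence
\[
g_*\mcO(e_I)=\mcO,\qquad g_*\mcO(-e_I)=(y,x^{|I|}),
\]
and Riemann--Roch gives $R^1g_*\mcO(\pm e_I)=0$. By (\ref{eq:koszul}), the vertices of adjacent alcoves generate the same triangulated category locally over $Z$. This category therefore contains all powers of a $g$-ample line bundle. So $\mathcal T=\bigoplus\mcO(-L_a)$ is a relative tilting bundle. As in \cite{vdb04}, the functor $Rg_*R\mathcal Hom(\mathcal T,-)$ is an equivalence onto the derived category of modules over $g_*\mcE nd(\mathcal T)$, also after taking the product with any base scheme. By the displayed formulas, the modules which are torsion free over $\mcO_Z$ are the flags (\ref{eq:flag}).

Suppose that a complex with cohomology sheaves $\mathcal H^i$ corresponds to a flag. The fibers of $g$ have dimension at most one, so $Rg_*\mathcal H^i(L_a)=0$ for $i\ne0,-1$, and $g_*\mathcal H^{-1}(L_a)=0$. The sheaf $R^1g_*\mathcal H^{-1}(L_a)$ is a torsion subsheaf of $F_a$, so it vanishes too. Thus the complex is a sheaf. The statement on families follows, because a relatively perfect complex whose fibers are sheaves is a flat sheaf. Flags form a closed subscheme of a product of relative Quot schemes. Finally (\ref{eq:num}) is Riemann--Roch.
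\end{proof}

\begin{rmk}\label{rmk:ny}
Let $\ell=1$ and $\fa=\{m-1\le D\cdot C\le m\}$. The two simple modules at $o$ correspond to $\mcO_C(-m)$ and $\mcO_C(-m-1)[1]$. So for a sheaf which is torsion free outside $C$, $\fa$-stability means
\[
\Hom(E,\mcO_C(-m-1))=0=\Hom(\mcO_C(-m),E).
\]
This is the $m$-stability of Nakajima--Yoshioka, and Proposition \ref{prop:flag} is \cite[Theorem 4.1]{ny11b} in this case.
\end{rmk}

For an $\fa$-stable sheaf $E$, near $g^{-1}(o)$,
\begin{equation}\label{eq:inj}
y\colon E(e)\to E\ \text{ is injective.}
\end{equation}
Indeed, the kernel is supported at the point $Y_0\cap\Exc(g)$, and $E$ has no zero-dimensional subsheaf.

\subsection{Brill--Noether loci}\label{subsec:bn}
Put $M^\pm=M^{\fa^\pm}(v)$ and $\delta=\delta(v)$. Forgetting the member attached to $L^\pm$ gives projective morphisms
\[
M^+\xrightarrow{\ \xi^+\ }\overline M\xleftarrow{\ \xi^-\ }M^-
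\]
to a space of shorter flags.

\emph{Type I.} Here $\overline M$ parametrizes flags $F_0\supset\dots\supset F_{\ell-1}$ as in (\ref{eq:flag}). The stalk of $F_{\ell-1}/yF_0$ has rank $r$ over the discrete valuation ring $\mcO_{Z,o}/(y)$. So the cokernel $W^+$ and the kernel $W^-$ of $x$ on it have dimensions $q$ and $q-r$, for some $q\ge r$. Put $d=d_\ell$. To choose $F_\ell$ is to choose a $d$-dimensional quotient of $W^+$. To choose the new first member $F_{-1}\supset F_0$ for $\fa^-$ is to choose a $(d-r)$-dimensional subspace $yF_{-1}/yF_0$ of $W^-$.

Thus the fibers of $\xi^\pm$ are Grassmannians. If $d\ge r$, both maps have image $\{q\ge d\}$. By (\ref{eq:koszul}), the open loci $\{q=d\}$ in $M^+$ and in $M^-$ then both consist of the sheaves which are stable for the two alcoves.

Apply this with $q$ in place of $d$. The stratum $\overline M_q$ with given $q$ is then the bijective image of an open subset of the flag space with lengths $(q-r,d_1,\dots,d_{\ell-1})$. By (\ref{eq:num}), that space has expected dimension
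\begin{equation}\label{eq:dq}
\delta_q=\delta-(q-d)(q+d-r).
\end{equation}
So the preimages of $\overline M_q$ have expected codimensions
\begin{equation}\label{eq:codI}
(q-d)(q-r)\ \text{ in }M^+,\qquad (q-d)q\ \text{ in }M^- .
\end{equation}

\emph{Type II.} Put $d=d_a$, $d'=d_{a+1}$ and $V=F_{a-1}/F_{a+1}$. On $V$ we have $y=x^2=0$. The forgotten member is a subspace between $xV$ and $\ker x$, of dimension $d'$ for $M^+$ and $d$ for $M^-$. If $x$ has rank $s$, both fibers are Grassmannians of dimension $(d-s)(d'-s)$. Choosing the subspace $xV$ puts this stratum of $\overline M$ in bijection with an open subset of a flag space of expected dimension $\delta-2(d-s)(d'-s)$. So its preimages have expected codimension
\begin{equation}\label{eq:codII}
(d-s)(d'-s)\ \text{ in }M^\pm .
\end{equation}
Exchanging $xV$ and $\ker x$ is an isomorphism between the open loci $\{s=\min(d,d')\}$ of $M^\pm$. If $d\ge d'$, it does not change the sheaf $E$, by (\ref{eq:koszul}).

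\begin{lem}\label{lem:dim}
For any $\fa$ and $v$, the following hold.
\begin{enumerate}
\item $M^\fa(v)$ is smooth of dimension $\delta$ at unobstructed points.
\item With constants as in Proposition \ref{prop:known} (4), the obstructed locus is empty or has dimension at most $(1-\varepsilon)\delta+b+r^2\rho(Y/S)$.
\item $M^\fa(v)$ is empty for $\delta\ll0$. For $\delta\gg0$ it is a locally factorial local complete intersection of pure dimension $\delta$, whose obstructed locus has codimension at least four.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Locally over $Z$, a generically zero endomorphism of $E$ vanishes, since it acts by zero on the $F_a$. By (\ref{eq:inj}), a generically zero map $E\to E\otimes\omega_Y$ vanishes as well. Hence, with $G=G(E)$, we have injections
\[
\Hom(E,E)\subset\Hom(G,G),\qquad \Hom(E,E\otimes\omega_Y)\subset\Hom(G,G\otimes\omega_S),
\]
compatible with traces. So $E$ is simple in the projective cases, and $\Ext^2(E,E)_0=0$ if $E$ is unobstructed. In case (F), the dual of the obstruction space $\Ext^2(E,E(-l_\infty))$ injects in the same way into $\Hom(G,G(-2))$. This vanishes because $G$ is trivial on a general line.

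(2) We choose the constants with $\varepsilon\le1/(r+2)$, and use descending induction on $\chi(F_0)\le\chi_0$. Forget $F_\ell$ and stratify by $q$. The stratum $q=r$ maps, with fibers of dimension at most $r^2$, to $\overline M$. This is a moduli space on a surface with one blow-up fewer, of expected dimension $\delta-d(r-d)\le\delta$. So the bound holds on this stratum.

For $q>r$, we view $\overline M_q$ in a space of flags beginning with $F_{-1}$, where $\chi(F_{-1})>\chi(F_0)$. Since $d\le q\le(r+1)(q-r)$, the fibers have dimension
\[
d(q-d)\le\tfrac{r+1}{r+2}(\delta-\delta_q)\le(1-\varepsilon)(\delta-\delta_q).
\]
The bound follows by induction.

(3) Emptiness follows from (1) and (2). In the projective cases the moduli space is locally cut out in $\Ext^1(E,E)$ by $\dim\Ext^2(E,E)_0$ equations \cite[Section 4.5]{hl10}. So every component has dimension at least $\delta$. For $\delta\gg0$, (1) and (2) show that it is a local complete intersection which is regular in codimension three. Such a scheme is locally factorial \cite[XI, 3.14]{sga2}.
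\end{proof}

From now on $v$ is normalized. Define the cone
\[
\mcR=\{D:\ D\cdot e_i\ge0\text{ for all }i,\quad D\cdot e_i\ge D\cdot e_j\text{ if }j\succ i\text{ and }k_i=k_j\},
\]
with indices running over the points blown up by $g$. It is a union of alcoves and contains the $g$-ample cone.

\begin{prop}\label{prop:small}
The following hold, where (3) requires $n\gg0$ in case (P2).
\begin{enumerate}
\item Across all but finitely many walls meeting the interior of $\mcR$, the map $M^+\dashrightarrow M^-$ is an isomorphism.
\item $M^\fa(v)=M_Y(v)$ if $\fa$ lies deep in the $g$-ample cone.
\item $M_Y(v)$ is irreducible or empty, and $M^\fa(v)$ is a small modification of it over $U$ for every $\fa\subset\mcR$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{eq:num}) we have $d=r(m+1)-k_i$ for type I, and $d-d'=rm-k_i+k_j$ for type II. For $|m|\gg0$, the strata other than the open one lie over flag spaces of very negative expected dimension. They are empty by Lemma \ref{lem:dim}, which gives (1).

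Deep in the ample cone we have $d>d'$ at walls of type II, so all alcoves there have the same stable sheaves. For such a sheaf $E$, the sheaf $g_*E(aL)$ is torsion free for $L$ $g$-ample and $a\gg0$, so $E$ is torsion free. The converse is Serre vanishing. This proves (2).

A wall meeting the interior of $\mcR$ has $d>r$, or $d\ne d'$. So the numbers (\ref{eq:codI}) and (\ref{eq:codII}) are at least two outside the open strata. By Lemma \ref{lem:dim} they are the actual codimensions away from the obstructed locus. Both $M^\pm$ are projective over $M_Z(\ch F_0)$, so they are small modifications of each other over $U$.

For irreducibility, let $g$ contract one curve $C_i$ and consider the wall $m=0$. Then $d=r-k_i$ and $\overline M=M_Z(v)$. By (\ref{eq:codI}), the locus $q=r$ is dense in $M^+$. It is a Grassmann bundle over an open subset of $M_Z(v)$, so we conclude by induction.
\end{proof}

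\begin{lem}\label{lem:pic}
Suppose that $\ell=1$ at every center, that $\fa^+\subset\mcR$, and that the wall is $D\cdot e_i=0$. Then $\xi^{+*}\Pic(\overline M)_\bQ$ has codimension at most one in $\Pic(M^+)_\bQ$.
\end{lem}
\begin{proof}
Both spaces are locally factorial. If $k_i>0$, the Grassmann bundle $\{q=r\}$ has complement of codimension at least two, by (\ref{eq:codI}). If $k_i=0$, then $\xi^+$ is an isomorphism over $\{q=r\}$, and a divisor in the complement is generically contained in $\{q=r+1\}$. This locus has fibers $\bP^r$ over $\overline M_{r+1}$. The flag space attached to $\overline M_{r+1}$ has length one at $o$, so it is $M^{\fa^+}(v')$ for a normalized $v'$ with $\delta(v')=\delta-r-1$. It is irreducible by Proposition \ref{prop:small}. Hence there is at most one such divisor.
\end{proof}

\section{Birational geometry of moduli spaces}\label{sec:bir}
If $r=n=1$, then $M_X(v)$ is $X\setminus l_\infty$ or $X\times\Pic^0(S)$, and the theorems of the introduction are classical facts on surfaces. We therefore assume $n\ge1$ and $(r,n)\ne(1,1)$, except in Remark \ref{rmk:zero}.

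\subsection{Divisors and curves}
Let $M$ be one of our moduli spaces on $Y$, with universal sheaf $\mcE$ and projection $\pi\colon Y\times M\to M$. Fix a point $z\notin\Exc(f)$. The classes
\[
\lambda(L)=-\det R\pi_*\mcE(L)+\frac{\chi(E(L))}{r}\det\mcE|_{\{z\}\times M}\in\Pic(M)_\bQ,\qquad\lambda=\lambda(0),
\]
do not depend on the choice of $\mcE$. Put $\Delta=c_1(\mcE)^2-2r\ch_2(\mcE)$. Let $\mu(D)$ be the Donaldson class, whose degree on a curve $B\to M$ is $\frac1{2r}\int_{Y\times B}\Delta\cdot D$. Then
\begin{equation}\label{eq:grr}
\lambda(L)\equiv\lambda+\mu(L)\quad(L\in\Lambda_Y),\qquad K_M\equiv r\mu(K_Y).
\end{equation}
To see this, pass to a cover of $B$ and twist $\mcE$ to have degree zero on $\{z\}\times B$. Then $\lambda(L)\cdot B=-\int\ch(\mcE)e^L\td_Y$. Moreover $c_1(\mcE)^2\cdot L=0$, since the mixed K\"unneth component of $c_1(\mcE)$ comes from $S\times B$. This gives the first formula. Next, $K_M=\det R\pi_*R\mathcal Hom(\mcE,\mcE)$ in $\Pic(M)_\bQ$, as one checks on the unobstructed locus. Its degree is $\int(r^2-\Delta)\td_Y=\frac12\int\Delta\cdot K_Y$. In case (F) the twist by $-l_\infty$ makes no difference, since $\mcE$ is trivial along $l_\infty$.

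A \emph{Hecke line} $h$ is the family of kernels of a pencil of surjections $E'\to\bC_z$, for some torsion free $E'$ and some point $z$. It satisfies
\begin{equation}\label{eq:h}
(t\lambda+\mu(D))\cdot h=t .
\end{equation}
By Proposition \ref{prop:known} (1) and (2), a vertical curve in $M_S(w)$ is numerically a positive combination of Hecke lines. So $\lambda$ is positive on it, and every $\mu(D)$ vanishes on it. The class $\mu(f^*K_S)$ on $M$ is pulled back from $M_S(w)$, since $K_S$ can be moved off the centers. Hence
\begin{equation}\label{eq:K}
K_M\equiv r\kappa\ \text{ over }U,\qquad\kappa:=\mu\Big(\sum e_i\Big).
\end{equation}

We next construct test sheaves. Take an admissible bundle $G$ on $S$ with $\chi(G)=\chi_0$. Trivialize it on an open set $S^\circ$ which contains the centers, and avoids $l_\infty$ in case (F). Fix an index $i$. Choose sets $I_1,\dots,I_r$ such that each $j$ lies in exactly $k_j$ of them, with $I_1=\{i\}$ if $k_i>0$ and $I_1=\emptyset$ otherwise. For a finite subscheme $\zeta\subset f^{-1}(S^\circ)$, let $E_\zeta$ be obtained by gluing $f^*G$ with
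\[
\mathcal I_\zeta(e_{I_1})\oplus\mcO(e_{I_2})\oplus\dots\oplus\mcO(e_{I_r})\quad\text{on }f^{-1}(S^\circ).
\]
It has class $v$ if $\zeta$ has length $n$. For a $(-1)$-curve $C_j$, put
\[
a_j=\operatorname{length}(\zeta\cap C_j)+|I_1\cap\{j\}|.
\]
Then $E_\zeta$ surjects onto $\mcO_{C_j}(-a_j)$. By Remark \ref{rmk:ny}, it is $m$-stable along $C_j$ for all $m\ge\max(a_j,1)$.

Let $\gamma_i$ be the curve obtained by moving $\zeta$ in a pencil of degree $n$ on $C_i$. Along it $a_j\le1$ for $j\ne i$. The family is an extension of $\mcO_{C_i}(-n_i)\boxtimes\mcO_{\bP^1}(-1)$ by a constant family, so
\begin{equation}\label{eq:gamma}
(t\lambda+\mu(D))\cdot\gamma_i=D\cdot C_i-(n_i-1)t .
\end{equation}
We also get a Hecke line with all $a_j\le1$, by taking $E'=E_\zeta$ with $\zeta$ of length $n-1$, and $\zeta,z$ away from $\Exc(f)$. For $r=1$ we take $z\in\zeta$.

\begin{lem}\label{lem:basis}
The classes $\lambda$ and $\mu(e_i)$ form a basis of $N^1(M_Y(v)/U)$. For $\fa\subset\mcR$, their strict transforms on $M^\fa(v)$ are the classes of the same name.
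\end{lem}
\begin{proof}
They are independent by (\ref{eq:h}) and (\ref{eq:gamma}). The Hecke lines in $M_S(v)$ are parametrized by a scheme which is proper with connected fibers over the space of possible pairs $(E',z)$. That space is connected by Proposition \ref{prop:known} (3); for $r=1$ it is the universal subscheme. So all Hecke lines are numerically equivalent, and $\rho(M_S(v)/U)=1$. By Lemmas \ref{lem:neg} and \ref{lem:pic}, each blow-up raises $\rho$ by at most one. This proves the first claim.

The second is clear for a wall crossing which does not change the general sheaf. For any wall of type II, the isomorphism $V/\ker x\cong xV$ gives $\lambda(L^+)+\lambda(L^-)=\lambda(L')+\lambda(L'')$ on the common open set, where $\lambda(L^\pm)$ is formed on $M^\pm$. Since $L^++L^-=L'+L''$, the claim follows from (\ref{eq:grr}).
\end{proof}

\subsection{Nef cones and minimal model programs}
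In this subsection $g\colon Y\to Z$ contracts all the $(-1)$-curves. Thus $\ell=1$ at each center, and an alcove in $\mcR$ is a choice of an integer $m_j\ge1$ for each $(-1)$-curve $C_j$.

\begin{lem}\label{lem:van}
Let $E$ be a stable sheaf of class $v$ for such an alcove. Let $L\in\Lambda_Y$. Assume that for each $i$, either $L\cdot C_i\ge n_i-1$, or $C_i$ is a $(-1)$-curve and $L\cdot C_i\in\{m_i-1,m_i\}$. Then $R^1f_*E(L)=0$.
\end{lem}
\begin{proof}
Suppose not. By the theorem on formal functions, $E(L)$ has a quotient supported on $\Exc(f)$ with $H^1\neq0$. Divide it by the subsheaf generated by its sections. That subsheaf has no $H^1$, because $R^1f_*\mcO_Y=0$. We obtain a quotient $T$ of $E$ with
\[
H^0(T(L))=0,\qquad H^1(T(L))\ne0 .
\]
Write $\Gamma=c_1(T)=\sum z_iC_i$ with $z_i\ge0$, and let $I=\{i:L\cdot C_i\ge n_i-1\}$. By stability, $R^1g_*E(L)$ vanishes at $g(C_j)$ for $j\notin I$. Hence $z_i>0$ for some $i\in I$. Take the smallest such $i$. If $i\to i'$, then $i'<i$ and $C_{i'}$ is not a $(-1)$-curve, so $z_{i'}=0$. Therefore $-e_i\cdot\Gamma=z_i\ge1$.

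Put $L^\circ=e_i$ if $k_i=0$, and $L^\circ=0$ otherwise. As $L$ is $f$-nef, in both cases
\[
(L-L^\circ)\cdot\Gamma\ge n,\qquad\chi(E(L^\circ))=\chi(E).
\]
We have $L^\circ\cdot C_j\le0$ for every $(-1)$-curve, so $f_*E(L^\circ)$ is torsion free by (\ref{eq:inj}). Now (\ref{eq:bog}) gives $h^1(T(L^\circ))\le n$. Thus
\[
-1\ge\chi(T(L))=\chi(T(L^\circ))+(L-L^\circ)\cdot\Gamma\ge0,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:tf}
Keep the other $m_i$ fixed. For $m\ge n_j$, a sheaf of class $v$ is $m$-stable along $C_j$ if and only if it is torsion free along $C_j$.
\end{cor}
\begin{proof}
Consider the wall $D\cdot C_j=m$ and $E\in M^+$. Apply Lemma \ref{lem:van} with $L\cdot C_j=m-1$ and the other degrees large. By the Leray spectral sequence, $R^1g_*E(L)=0$. So $q=d$ by (\ref{eq:koszul}). Since $\xi^\pm$ have the same image, $M^+=M^-$. We conclude as in Proposition \ref{prop:small} (2).
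\end{proof}

\begin{rmk}\label{rmk:zero}
Let $n\le0$ and all $m_j\ge1$. If a stable $E$ exists, then (\ref{eq:inj}) and (\ref{eq:bog}) give $n=0$ and $R^1f_*E=0$. Then $R^1g_*E(L)=0$ for every $g$-nef $L$, so $M^+=M^-$ for all walls with $m\ge1$. By (\ref{eq:bog}) applied to double duals, all sheaves in $M_Z(v)$ are locally free. Hence $M_Y(v)\to M_Z(v)$ is a fiber product of Grassmann bundles.
\end{rmk}

For a state $\bfm$, the space $M(\bfm)$ is $M^\fa(v)$ for $Y=X_\bfm$ and the alcove $(m_j)$. We put $M(\mathbf 0)=M_S(v)$.

\begin{thm}\label{thm:nef}
A class $t\lambda+\mu(D)$ with $D\in\Lambda_Y\otimes\mathbb R$ is nef on $M(\bfm)$ over $U$ if and only if
\begin{equation}\label{eq:nef}
t\ge0,\qquad D\cdot C_i\ge(m_i-1)t\ \text{ for all }i,\qquad D\cdot C_i\le m_it\ \text{ if }m_i<n_i .
\end{equation}
\end{thm}
\begin{proof}
In the integral coordinates $D\cdot C_i$, the slice $t=1$ of (\ref{eq:nef}) is a product of intervals and half lines. So it is the convex hull of its lattice points $L$. For such $L$ and $E\in M(\bfm)$, the sheaf $f_*E(L)$ is torsion free by stability and Corollary \ref{cor:tf}. Also $R^1f_*E(L)=0$ by Lemma \ref{lem:van}. Hence $E\mapsto f_*E(L)$ is a morphism to some $M_S(w)$. It preserves vertical curves and pulls $\lambda$ back to $\lambda(L)$. So $\lambda(L)$ is nef over $U$, and (\ref{eq:nef}) is sufficient.

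For necessity we give a vertical curve for each inequality. The space $M(\bfm)$ contains a Hecke line, and it contains $\gamma_i$ whenever $m_i=n_i$. It remains to treat a $(-1)$-curve $C_j$.

Let $0\le m<n_j$ and consider the wall $D\cdot C_j=m$. Take $E_\zeta$ for the index $j$, with $\zeta$ consisting of general points of $C_j$ and points outside $\Exc(f)$, such that $a_j=m+1$. It is $(m+1)$-stable but not $m$-stable along $C_j$, so it has $q>d$. Thus $\xi^+$ contracts a curve. If $m\ge1$, then $d>r$ and $\xi^-$ contracts a curve too. These curves are orthogonal to every $\lambda(L)$ with $L\cdot C_j=m$, because such classes are pulled back from $\overline M$. By (\ref{eq:grr}), the Pl\"ucker class on the fibers of $\xi^\pm$ is $\mp\mu(e_j)$. So the degree of $t\lambda+\mu(D)$ on these curves is a positive multiple of
\begin{equation}\label{eq:fiber}
\pm(D\cdot C_j-mt).
\end{equation}
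Taking $m=m_j-1$, and $m=m_j$ if $m_j<n_j$, gives the remaining inequalities.
\end{proof}

\begin{thm}\label{thm:mmp}
The conclusions of Theorem \ref{thm:A} hold over $U$ in cases (F), (P1) and (P2), except that in case (P2) the $M(\bfm)$ are locally factorial local complete intersections.
\end{thm}
\begin{proof}
The properties of $M(\bfm)$ are in Lemma \ref{lem:dim} and Proposition \ref{prop:small}. The extremal rays of $\overline{NE}(M(\bfm)/U)$ correspond to the facets of (\ref{eq:nef}). Each inequality, except possibly $t\ge0$, defines a facet. By (\ref{eq:K}), $K$ is zero on the ray of $t\ge0$. On the ray of the lower bound for $C_i$, it has the sign of $K_Y\cdot C_i$. Upper bounds occur only for $(-1)$-curves, so $K$ is positive on their rays. Hence there is exactly one $K$-negative ray $R_j$ for each $(-1)$-curve $C_j$, and no other.

Consider the wall $D\cdot C_j=m_j-1$, with $M^+=M(\bfm)$. By (\ref{eq:fiber}), the Stein factorization of $\xi^+$ is the contraction of $R_j$. If $m_j\ge2$, then $M^-=M(\bfm')$. Both $\xi^\pm$ are small and birational onto the same image, and $K_{M^-}$ is $\xi^-$-ample by (\ref{eq:K}). So $M^-$ is the flip.

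If $m_j=1$, then $\overline M=M(\bfm')$; if contracting $C_j$ creates a new $(-1)$-curve, this uses Corollary \ref{cor:tf}. The general fiber of $\xi^+$ is $\Gr(k_j,r)$. For $k_j=0$, the map is birational onto a locally factorial variety and is not an isomorphism, so it is divisorial.

Finally let all $k_i$ vanish. Replace each vertex of the forest $(\{p_i\},\succ)$ by a chain of $n$ vertices. An MMP is then an order in which to remove all vertices, always taking a leaf. The hook length formula for forests counts these orders and gives (\ref{eq:count}).
\end{proof}

\subsection{Projective case}
Assume now $\gcd(r,c\cdot H)=1$, so that $U$ and all $M(\bfm)$ are projective.

\begin{prop}\label{prop:abs}
On $M=M(\bfm)$, let $\eta$ be either $\kappa$, or $\mu(e_j)$ for a $(-1)$-curve $C_j$. If $P$ is a nef class, $t\ge0$, and $P+t\eta$ is nef over $U$, then $P+t\eta$ is nef.
\end{prop}
\begin{proof}
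We use induction on $\sum m_i$, the case $\bfm=\mathbf 0$ being trivial. By taking limits, we may assume that $P$ is a general ample real class. By Theorem \ref{thm:nef}, the half line $P+t\eta$ leaves the relative nef cone at a point $P_0=P+t_0\eta$ in the interior of the facet of some $R_j$. It suffices to show that $P_0$ is nef.

Put $\theta=\mu(e_j)$ and $\eta_0=\eta-\theta$, so that $\eta_0\cdot R_j=0$. We use the notation of Section \ref{subsec:bn} for the wall of $R_j$, and put $M'=M(\bfm')$. If $m_j\ge2$, we move classes to $M'$ by strict transform. If $m_j=1$, then $P_0$ and $\eta_0$ descend to $M'$ by Lemma \ref{lem:pic}, and we set $\theta=0$ on $M'$.

Choose $\epsilon>0$ such that $P_0+\epsilon(\eta_0+\beta\theta)$ is ample over $U$ on $M'$ for all $1\le\beta\le d$. Let $A$ be the pull-back of an ample class on $U$. Let $s\ge0$ be minimal such that $P_0+\epsilon\eta+sA$ is nef on $M'$. By induction,
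\begin{equation}\label{eq:beta}
P_0+\epsilon(\eta_0+\beta\theta)+sA\ \text{ is nef on }M'\text{ for }1\le\beta\le d .
\end{equation}
We claim that for each non-constant map from a smooth projective curve $B$ to $\xi^+(M)$, there is a real number $u$ with
\begin{equation}\label{eq:two}
P_0\cdot B-t_0u\ge0,\qquad(P_0+sA)\cdot B+\epsilon u\ge0 .
\end{equation}
Let $\mcF$ be the family of sheaves $F_0$ on $Z\times B$, and put $o=g(C_j)$. After a finite cover and a twist, the derived restriction of $\mcF$ to every $\{z\}\times B$ has degree zero.

Suppose that $m_j\ge2$. The derived restriction to $\{o\}\times B$ is a two-term complex of bundles. Let $\mcW^-$ be its kernel, and $\mcW^+$ its cokernel modulo torsion. They have ranks $q-r$ and $q$, with $q\ge d>r$, and
\[
\deg\mcW^+\le\omega:=\deg\mcW^- .
\]
The Grassmann bundle of rank $d$ quotients of $\mcW^+$ maps to $M$, and $-\theta$ pulls back to $\det\mcQ$. The Grassmann bundle of rank $d-r$ quotients of $(\mcW^-)^\vee$ maps to $M'$, and $\theta$ pulls back to $\det\mcQ$. They contain the full fibers of $\xi^\pm$ over general points of $B$.

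A class orthogonal to $R_j$ pulls back to a multiple of the fiber class on each bundle. The two multiples agree, by Lemma \ref{lem:neg} applied over $\overline M$. This number is what we mean by its degree on $B$. Put
\[
u=\eta_0\cdot B-\frac dq\,\omega,\qquad\beta=\frac{d(q-r)}{q(d-r)}\in[1,d].
\]
Lemma \ref{lem:gr}, applied to $P=(P_0-t_0\eta_0)-t_0\theta$ and to (\ref{eq:beta}), gives (\ref{eq:two}).

Suppose that $m_j=1$, and put $u=\eta_0\cdot B$. The second inequality is (\ref{eq:beta}). For the first, consider the scheme of rank $d$ locally free quotients of $\mcF$, which is projective over $Z\times B$ and so over $Z$. Its fiber over $o$ is $M\times_{M'}B$. There the class $(P_0\cdot B-t_0u)\Phi+t_0\det\mcQ$ is the pull-back of $P$, so it is ample. Ampleness is open in proper families, so it is also ample over a general $z\in Z$. That fiber is a Grassmann bundle of a vector bundle of degree zero on $B$. Lemma \ref{lem:gr} now proves the claim.

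By (\ref{eq:two}), the class $P_0+s'A$ with $s'=st_0/(t_0+\epsilon)$ is nef on both $M$ and $M'$. By induction, $P_0+s'A+\epsilon\eta$ is nef on $M'$. Minimality gives $s\le s'$. So $s=s'=0$, and $P_0$ is nef.
\end{proof}

\begin{thm}\label{thm:abs}
If $K_{M(\mathbf 0)}$ is nef, then the MMPs for $M_X(v)$ over $\Spec\bC$ are exactly those of Theorem \ref{thm:mmp}.
\end{thm}
\begin{proof}
A step over $U$ is also a step over $\Spec\bC$, and $M(\mathbf 0)$ is minimal. Conversely, at each step the class $\mu(f^*K_S)$ is pulled back on both sides from the common image in $\overline M$. It is nef on $M(\mathbf 0)$ by (\ref{eq:grr}), hence on every $M=M(\bfm)$.

Suppose that $M$ has a contraction of a $K$-negative ray $R$ which contains no vertical curve. Let $P$ be the pull-back of an ample class. Then $P$ is ample over $U$, so $P+tr\kappa$ is nef for small $t>0$ by Proposition \ref{prop:abs}. By (\ref{eq:grr}), $P+tK_M$ is nef as well. But it is negative on $R$.
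\end{proof}

For $r=1$, each $M(\bfm)$ is the product of $\Pic^0(S)$ with the locus of trivial determinant. A step for the latter induces a step for the product. This gives Corollary \ref{cor:hilb}.

\subsection{Movable cones}
We return to the three cases (F), (P1), (P2). Assume that $-K_X$ is $f$-nef, and apply Section \ref{sec:flag} with $g=f$. Let $v^*$ be the class of $E^\vee(\sum_{k_i>0}e_i)$. It is normalized, with $c$ replaced by $-c$, and has the same $n$ and the same cone $\mcR$.

\begin{thm}\label{thm:mov}
The closed movable cone of $M_X(v)$ over $U$ consists of the classes $t\lambda+\mu(D)$ such that $D\in\mcR$ and
\[
t\ge0\quad\text{if }r\le2,\qquad\qquad D\cdot e_i+t\ge0\ \text{ whenever }k_i=0,\quad\text{if }r\ge3 .
\]
There are finitely many small modifications over $U$. They are the spaces $M^\fa(v)$ and, if $r\ge3$, the spaces $M^\fa(v^*)$, for $\fa\subset\mcR$.
\end{thm}
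\begin{proof}
For a vertex $L$ of $\fa$, the class $\lambda(L)$ on $M^\fa(v)$ is the pull-back of $\lambda$ from a moduli space on $S$. So the cone over $\fa$ is nef over $U$ on $M^\fa(v)$, and its interior is ample. By Proposition \ref{prop:small} and Lemma \ref{lem:basis}, all classes with $t\ge0$ and $D\in\mcR$ are in the closed movable cone.

Take a facet of $\mcR$ and an alcove $\fa^+\subset\mcR$ adjacent to it. We claim that the curves contracted by $\xi^+$ cover a locus of codimension at most one. For type I with $k_i>0$, they cover $M^+$. For type I with $k_i=0$, we have $F_{-1}=F_0$ on the open stratum, so $\lambda(L^-)=\lambda(L_0)$ there. For type II we have $d=d'$ and $xV=\ker x$ on the open stratum, so $\lambda(L^-)=\lambda(L^+)$ there. By Lemma \ref{lem:basis}, these equalities fail on $M^+$. So the complement of the open stratum contains a divisor, which proves the claim.

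A movable divisor is non-negative on a general such curve. The curve is orthogonal to the classes $\lambda(L)$ for the vertices on the wall, and is positive on $\lambda(L^+)$. Hence every movable class has $D\in\mcR$.

If $r\le2$, Hecke lines cover a divisor, so $t\ge0$ on movable classes. For $r=1$ this is the Hilbert--Chow divisor. For $r=2$, the surjections $E'\to\bC_z$ with $E'$ locally free at $z$ form, up to scalars, a family of dimension at least $(\delta-4)+3$. It maps quasi-finitely to $M_X(v)$.

If $r\ge3$, the unobstructed sheaves of colength $a$ in their double dual have codimension $(r-1)a$. So duality identifies $M_X(v)$ and $M_X(v^*)$ in codimension one. It preserves $\mu$. By Serre duality, the class $\lambda$ of $M_X(v^*)$ becomes
\[
-\lambda\Big(K_X-\sum_{k_i>0}e_i\Big)\equiv-\lambda-\sum_{k_i=0}\mu(e_i)\quad\text{over }U,
\]
as one checks on $h$ and the $\gamma_i$. Applying the result for $t\ge0$ to $v^*$ gives the stated cone for $t\le0$.

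The ample cone of any small modification is an open subset of the movable cone. So it meets the interior of the cone over an alcove for $v$ or $v^*$, and the two models are isomorphic. Finiteness follows from Proposition \ref{prop:small} (1).
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{An odd first Chern class}
In case (F), take $N=1$, $r=2$, $k_1=1$ and $n=1$. Then $M_X(v)$ has dimension five and a unique MMP. The first wall has $d=3$, and by (\ref{eq:dq}) its only special stratum is a point with $q=4$. So the first step flips a $\bP^3$ to a $\bP^1$. The result is a Mori fiber space over $M_{\bP^2}(2,0,-1)\cong\bC^2\times T^*\bP^1$. Its fibers are $\bP^1$, except over the sheaves singular at $p_1$, where they are $\bP^2$.

\subsection{Hilbert scheme of two points}
By (\ref{eq:count}), $M_X(1,0,-2)$ has six MMPs if $X$ is the blow-up at two distinct points, and one MMP if $p_2$ is infinitely near to $p_1$. The following example completes the proof of Theorem \ref{thm:C}.

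\begin{prop}\label{prop:sing}
Suppose that $X\to\bP^2$ has an exceptional curve $C=C_i$ with $C^2=-k\le-3$. Then $M_X(1,0,-2)$ has a singular small modification over $U$.
\end{prop}
\begin{proof}
We work on the projective fourfold $M=\Hilb^2(X)$, over $\Sym^2\bP^2$. By Theorem \ref{thm:nef}, the line $\gamma_i\subset\Sym^2C\cong\bP^2$ spans an extremal ray $R$. Let $\Theta$ be the divisor of subschemes meeting $C$, of class $\mu(C)$. Then
\[
K_M\cdot\gamma_i=k-2>0,\qquad\Theta\cdot\gamma_i=-k,\qquad\lambda\cdot\gamma_i=-1 .
\]
Fix a rational number $a$ with $1-2/k<a<1$. The pair $(M,a\Theta)$ is klt, since it is crepant over the quotient of $(X^2,a(C\times X+X\times C))$ by an involution which is free in codimension one. As $K_M+a\Theta$ is negative on $R$, this ray can be contracted.

Along a curve in $R$, the moving points of the subscheme sweep out $C$, by (\ref{eq:gamma}). If one point lay outside $C$, it would be fixed, and $\lambda$ would have degree zero on the curve. So the exceptional locus consists of subschemes supported on $C$, and has dimension two. Let $M'$ be the $(K_M+a\Theta)$-flip, which exists by \cite{bchm}. Its contraction is small and $K$-negative, and its flip is $M$.

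By Kawamata \cite{kaw89}, a small $K$-negative extremal contraction of a smooth projective fourfold contracts disjoint planes with normal bundle $\mcO(-1)^{\oplus2}$, and the flip replaces them by curves. But the exceptional locus in $M$ contains $\Sym^2C$. So $M'$ is singular. The modification takes place over $\Sym^2\bC^2$, and restricting to this open set proves the claim.
\end{proof}

\end{document}
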